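\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\supp}{supp}
\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\XB}{\mathcal{X}}
\newcommand{\YB}{\mathcal{Y}}
\newcommand{\DB}{\mathcal{D}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Ind}{\mathbf{1}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ud}{\overline{\delta}}
\newcommand{\ld}{\underline{\delta}}

\begin{document}
\title[Boyd indices and unconditionality]{Boyd indices and the unconditionality of spreading and symmetric systems}
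\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ansorena, Berasategui and Marcos proved that a spreading system of a Banach space is unconditional whenever it is unconditional for constant coefficients. We determine the scope of this theorem in quasi-Banach spaces in terms of the Boyd indices $\alpha\le\beta$ of the difference basis of the system. The theorem holds if $\beta<1$, and it fails for every prescribed difference basis with $\beta\ge1$. For symmetric systems, it fails exactly when $\alpha\le1\le\beta$. All the counterexamples are almost greedy, and every unbounded democracy function occurs among them. We also prove that all symmetric systems are semi-greedy and that a symmetric bidemocratic system need not be total.
\end{abstract}
\maketitle

\section{Introduction}\noindent
A minimal system is spreading if it is equivalent to its subsequences, and symmetric if it is equivalent to its permutations. Neither property forces unconditionality. In Banach spaces, however, a mild condition coming from greedy approximation fills the gap. This was shown for symmetric systems in \cite{AABCO,AM}, and then in the following generality.

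\begin{theorem}[{\cite[Theorem 1.2]{ABM}}]\label{thm:ABM}
For a spreading fundamental minimal system $\XB$ of a Banach space, these conditions are equivalent.
\begin{enumerate}[label=(\roman*)]
\item $\XB$ is unconditional.
\item $\XB$ is bidemocratic.
\item $\XB$ is superdemocratic.
\item $\XB$ is unconditional for constant coefficients.
\end{enumerate}
\end{theorem}

Outside the locally convex setting, the work done so far consists of counterexamples. There is a conditional almost greedy symmetric Markushevich basis \cite{AABB}, and there is even a bidemocratic one \cite[Theorem 1.4]{ABM}. These examples leave open when Theorem~\ref{thm:ABM} does hold in a quasi-Banach space.

Our answer depends on the \emph{difference basis}
\[
\DB[\XB]=(x_{2n}-x_{2n-1})_{n=1}^\infty
\]
of $\XB=(x_n)_{n=1}^\infty$. This sequence is always subsymmetric, so it has Boyd indices $\alpha\le\beta$. We normalize them so that both equal $1/r$ for the canonical $\ell_r$-basis.

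\begin{theorem}\label{thm:A}
Let $\XB$ be a spreading fundamental minimal system of a quasi-Banach space $\XX$. If $\XX$ is locally convex or $\beta(\DB[\XB])<1$, then the four conditions in Theorem~\ref{thm:ABM} are equivalent.
\end{theorem}

Our main result says that the condition on the index is optimal for each individual difference basis.

\begin{theorem}\label{thm:B}
Let $\YB$ be a subsymmetric basis of a $p$-Banach space, $0<p\le1$, with $\beta(\YB)\ge1$. Then there is a quasi-Banach space, locally $q$-convex for every $q<p$, with a conditional almost greedy spreading Schauder basis $\XB$ such that $\DB[\XB]$ is equivalent to $\YB$. If $\YB$ is bidemocratic, so is $\XB$.
\end{theorem}

Almost greedy bases are superdemocratic. Hence Theorem~\ref{thm:ABM} holds for all spreading systems with difference basis $\YB$ if and only if $\beta(\YB)<1$. When $p=1$, Theorem~\ref{thm:ABM} excludes the endpoint $q=p$. We do not determine when that endpoint can be attained for $p<1$.

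For symmetric systems, the lower index also matters.

\begin{theorem}\label{thm:C}
Let $\YB$ be a symmetric unconditional basis of a $p$-Banach space, $0<p\le1$. Consider the symmetric fundamental minimal systems $\XB$ of quasi-Banach spaces with $\DB[\XB]$ equivalent to $\YB$.
\begin{enumerate}[label=(\alph*)]
\item If $\alpha(\YB)>1$, every such $\XB$ is unconditional.
\item If $\beta(\YB)<1$, each condition in Theorem~\ref{thm:ABM} is equivalent to $\XB$ being a Markushevich basis.
\item If $\alpha(\YB)\le1\le\beta(\YB)$, some such $\XB$ is a conditional almost greedy Markushevich basis of a space that is locally $q$-convex for every $q<p$. It is bidemocratic if $\YB$ is.
\end{enumerate}
\end{theorem}

Thus, if $\YB$ is the canonical $\ell_r$-basis, spreading counterexamples exist exactly when $r\le1$, and symmetric ones exactly when $r=1$.

The explicit example in \cite[Section 6]{ABM} has democracy function equivalent to $m/\log(1+m)$. One might hope that a growth such as $\sqrt m$ would restore unconditionality. In fact, only boundedness does.

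\begin{theorem}\label{thm:D}
Let $\psi\colon\NN\to(0,\infty)$ be nondecreasing, doubling and unbounded. There are a symmetric Markushevich basis and a spreading Schauder basis, both conditional and almost greedy, whose democracy functions are equivalent to $\psi$. If $\psi(m)/m$ is nonincreasing, we can take them bidemocratic, in spaces that are locally $q$-convex for every $q<1$.
\end{theorem}

Semi-greediness is known for non-total spreading systems of Banach spaces \cite[Theorem 5.6]{ABM} and for particular symmetric systems of quasi-Banach spaces (see \cite{Berna} and \cite[Theorem 1.5]{ABM}). Part (a) below explains the latter examples. Part (b) upgrades superdemocracy to bidemocracy in \cite[Theorem 1.5]{ABM}.

\begin{theorem}\label{thm:E}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item Every symmetric fundamental minimal system of a quasi-Banach space is semi-greedy.
\item There is a symmetric, bidemocratic, truncation quasi-greedy fundamental minimal system that is not total.
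\end{enumerate}
\end{theorem}

Several of our tools have antecedents. In Banach spaces, the use of successive differences goes back to Brunel and Sucheston \cite{BS}, and it underlies the decomposition of spreading norms in \cite[Theorem 4.1]{AMS}. Sums of coefficients over greedy sets are used to build quasi-norms in \cite[Section 6]{ABM}. They are the Ces\`aro sums from the theory of commutators \cite{Kalton,DFWW}, and we handle them with Pietsch's dyadic representation \cite{Pietsch}. The iteration in Section~\ref{sec:spr} is in the spirit of Rubio de Francia's algorithm \cite{RdF}.

Section~\ref{sec:back} fixes the terminology. Section~\ref{sec:prel} studies difference bases and reduces the construction of counterexamples to a decomposition problem. Theorems~\ref{thm:A} and~\ref{thm:B} are proved in Section~\ref{sec:spr}, Theorem~\ref{thm:C} in Section~\ref{sec:sym}, and the last two theorems in Section~\ref{sec:app}.

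\section{Terminology and background}\label{sec:back}\noindent
Scalars are real or complex. The symbols $\lesssim$ and $\approx$ denote inequality and equality up to multiplicative constants. By the Aoki--Rolewicz theorem \cite{KPR}, a quasi-norm with $\norm{f+g}\le2^{1/q-1}(\norm f+\norm g)$, $0<q\le1$, is equivalent to a $q$-norm. Expanding scalars in base two gives the following standard fact.

\begin{lemma}\label{lem:bin}
For each quasi-normed space there is a constant $C$ such that, for every finite family $(f_n)_{n\in A}$ and all scalars with $\abs{a_n}\le1$,
\[
\Big\lVert\sum_{n\in A}a_nf_n\Big\rVert\le C\max_{B\subset A}\Big\lVert\sum_{n\in B}f_n\Big\rVert .
\]
\end{lemma}

Let $\XB=(x_n)_{n=1}^\infty$ be a fundamental minimal system of $\XX$, that is, a sequence with dense span that has biorthogonal functionals $\XB^*=(x_n^*)_{n=1}^\infty$. It is \emph{total}, or a \emph{Markushevich basis}, if $\XB^*$ separates points. For $a\in c_{00}$ we put $\norm a_\XB=\norm{\sum_na_nx_n}$. We say that $\XB$ \emph{dominates} $\YB$ if $\norm a_\YB\lesssim\norm a_\XB$.

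For a finite set $A$ and unimodular scalars $\varepsilon=(\varepsilon_n)_{n\in A}$, write $\Ind_{\varepsilon,A}=\sum_{n\in A}\varepsilon_nx_n$ and $S_Af=\sum_{n\in A}x_n^*(f)x_n$. The \emph{democracy function} is
\[
\varphi[\XB](m)=\sup\{\norm{\Ind_{\varepsilon,A}}:\abs A\le m,\ \varepsilon\text{ unimodular}\}.
\]
The set $A$ is \emph{greedy} for $f$ if $\abs{x_n^*(f)}\ge\abs{x_k^*(f)}$ for $n\in A$ and $k\notin A$. We call $\XB$
\begin{itemize}
\item \emph{unconditional for constant coefficients} if $\norm{\Ind_{\varepsilon,B}}\lesssim\norm{\Ind_{\varepsilon,A}}$ for $B\subset A$;
\item \emph{superdemocratic} if $\norm{\Ind_{\varepsilon,A}}\approx\varphi[\XB](\abs A)$;
\item \emph{bidemocratic} if $\varphi[\XB](m)\,\varphi[\XB^*](m)\lesssim m$;
\item \emph{quasi-greedy} if $\norm{S_Af}\lesssim\norm f$ for $A$ greedy;
\item \emph{truncation quasi-greedy} if $\min_{n\in A}\abs{x_n^*(f)}\norm{\Ind_{\varepsilon,A}}\lesssim\norm f$ for $A$ greedy, where $\varepsilon$ consists of the signs of the coefficients of $f$;
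\item \emph{semi-greedy} if $\operatorname{dist}(f,[x_n:n\in A])\lesssim\operatorname{dist}(f,[x_n:n\in B])$ for $A$ greedy and $\abs B=\abs A$.
\end{itemize}
Bidemocracy implies superdemocracy. Quasi-greedy systems are total, and a system is \emph{almost greedy} if and only if it is quasi-greedy and superdemocratic \cite{AABW}. Subsymmetric (that is, spreading and unconditional) bases of Banach spaces are bidemocratic \cite[Proposition 3.a.6]{LT}. By duality, a system that dominates a bidemocratic one and has an equivalent democracy function is bidemocratic \cite[Lemma 3.6]{ABM}.

We use the following results from \cite{AM} without further mention. Symmetric systems are spreading. If $\XB$ is spreading, then $\XB$ and $\XB^*$ are bounded. If moreover $\XX$ is locally $p$-convex, it has an equivalent $p$-norm for which $\norm\cdot_\XB$ is invariant under increasing maps of the indices, and under permutations when $\XB$ is symmetric.

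Let $\YB$ be a subsymmetric basis of a $p$-Banach space. After renorming, $\norm\cdot_\YB$ is invariant as above, the unit vectors have norm one, and $\abs f\le\abs g$ implies $\norm f_\YB\le\norm g_\YB$. We extend $\norm\cdot_\YB$ to the space $c_{00}(\RR)$ of finitely supported functions on $\RR$ by reading their values from left to right. We denote by $e_s$ and $\Ind_A$ the indicators of $\{s\}$ and $A$, and by $f^*$ the nonincreasing rearrangement of $\abs f$.

Let $D_mf$ be obtained by replacing each value of $f$ with $m$ consecutive copies of it. Set
\[
\ld(m)=\inf_{f\ne0}\frac{\norm{D_mf}_\YB}{\norm f_\YB},\qquad
\ud(m)=\sup_{f\ne0}\frac{\norm{D_mf}_\YB}{\norm f_\YB}.
\]
Both sequences are nondecreasing, $\ld$ is supermultiplicative, $\ud$ is submultiplicative, and $1\le\ld(m)\le\ud(m)\le m^{1/p}$. So the \emph{Boyd indices}
\begin{align*}
\alpha(\YB)&=\lim_m\frac{\log\ld(m)}{\log m}=\sup_{m\ge2}\frac{\log\ld(m)}{\log m},\\
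\beta(\YB)&=\lim_m\frac{\log\ud(m)}{\log m}=\inf_{m\ge2}\frac{\log\ud(m)}{\log m}
\end{align*}
exist and lie in $[0,1/p]$. Equivalent bases have the same indices.

\section{Preliminary results}\label{sec:prel}\noindent
In the first two results, $\XB$ is a spreading fundamental minimal system of a $p$-Banach space $\XX$, renormed as above. We write $d_n=x_{2n}-x_{2n-1}$, $\DB=\DB[\XB]$ and $s(m)=\norm{\sum_{n\le m}x_n}$.

\begin{lemma}\label{lem:diff}
The sequence $\DB$ is a subsymmetric basis of its closed span, symmetric if $\XB$ is, and
\begin{equation}\label{eq:dom}
\Big\lVert\sum_{n\in A}x_n^*(f)\,d_n\Big\rVert\lesssim\norm f,\qquad f\in\XX,\ A\text{ finite}.
\end{equation}
Moreover, $\XB$ is unconditional if and only if $\DB$ dominates $\XB$.
\end{lemma}

\begin{proof}
Clearly, $\DB$ is minimal and inherits spreadingness and symmetry. The vectors
\[
\sum_na_n(x_{3n}-x_{3n-2}),\qquad
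\sum_{n\in A}a_n(x_{3n-1}-x_{3n-2})+\sum_{n\notin A}a_n(x_{3n}-x_{3n-2})
\]
have the same norm as $\sum_na_nd_n$, and their difference has the same norm as $\sum_{n\in A}a_nd_n$. So $\DB$ is unconditional. Since $\norm{\sum_na_nd_n}\le2^{1/p}\norm a_\XB$, we get \eqref{eq:dom} by density. If $\XB$ is unconditional, then $\norm{\sum_na_nx_{2n}}\lesssim\norm{\sum_na_nd_n}$. Conversely, if $\DB$ dominates $\XB$, the two systems are equivalent.
\end{proof}

From now on, $\norm\cdot_\DB$ stands for the monotone renorming from Section~\ref{sec:back}.

\begin{proposition}\label{prop:ucc}
Unconditionality for constant coefficients, superdemocracy and truncation quasi-greediness are equivalent for $\XB$. They imply $\varphi[\XB]\approx\varphi[\DB]$.
\end{proposition}

\begin{proof}
The last two properties imply the first. If the first holds, then $s(m)=\norm{\sum_{n\le m}x_{2n}}\lesssim\varphi[\DB](m)$. By Lemma~\ref{lem:bin} and \eqref{eq:dom}, $\norm{\Ind_{\varepsilon,A}}\approx\varphi[\DB](\abs A)$. Finally, \eqref{eq:dom} gives $\min_{n\in A}\abs{x_n^*(f)}\,\varphi[\DB](\abs A)\lesssim\norm f$.
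\end{proof}

We turn to the construction of conditional systems. Fix a subsymmetric basis $\YB$ of a $p$-Banach space. A vector in $c_{00}(\RR)$ is \emph{flat} if it has the form $c\Ind_A$. It is \emph{balanced} if it has the form
\[
\sum_kc_k(e_{s_k}-e_{t_k})
\]
with all the points $s_k,t_k$ distinct, and it is a \emph{chain} if in addition $s_1<t_1<s_2<t_2<\cdots$.

We work in two settings. In the \emph{spreading setting}, the \emph{atoms} are the flat vectors and the chains. In the \emph{symmetric setting}, $\YB$ is symmetric and the atoms are the flat vectors and the balanced vectors.

\begin{definition}
We call $\YB$ \emph{decomposable} in a given setting if there are $N_0\in\NN$ and $C_0\ge1$ such that, for every $\ell\in\NN$, each $f\in c_{00}(\RR)$ can be written with $N=N_0\ell$ atoms $u_i$ as
\begin{equation}\label{eq:dec}
f=r+\sum_{i=1}^Nu_i,\qquad\norm{u_i}_\YB\le C_0\norm f_\YB,\quad\norm r_\YB\le2^{-\ell}\norm f_\YB.
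\end{equation}
\end{definition}

\begin{proposition}\label{prop:constr}
Suppose that $\YB$ is not decomposable. Then there is a quasi-Banach space $\XX$, locally $q$-convex for all $q<p$, with a conditional almost greedy Markushevich basis $\XB$ such that $\DB[\XB]$ is equivalent to $\YB$ and $\varphi[\XB]\approx\varphi[\YB]$. It is a spreading Schauder basis in the spreading setting, and it is symmetric in the symmetric setting. If $\YB$ is bidemocratic, so is $\XB$.
\end{proposition}

\begin{proof}
For $K\ge1$ and $f\in c_{00}(\RR)$ put
\[
Q_K(f)=\inf\Big\{\sum_{i=1}^n(K+\log i)\norm{u_i}_\YB^p: f=\sum_{i=1}^nu_i,\ u_i\text{ atoms}\Big\}.
\]
Then $Q_1\le Q_K\le KQ_1$, and $\norm f_\YB^p\le Q_1(f)$ with equality for atoms. Interlacing two representations gives
\[
Q_K(f+g)\le(1+1/K)\big(Q_K(f)+Q_K(g)\big).
\]
So $Q_1^{1/p}$ is a quasi-norm. By Lemma~\ref{lem:bin},
\begin{equation}\label{eq:flat}
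Q_1(f)\lesssim\norm{\lambda\Ind_A}_\YB^p\quad\text{whenever }\abs f\le\lambda\Ind_A .
\end{equation}

Let $\Theta_\lambda f=f\Ind_{\{\abs f>\lambda\}}$ and define
\[
\norm f_\XX^p=\sup_{\lambda\ge0,\ I}Q_1(\Ind_I\Theta_\lambda f).
\]
Here $I$ runs over all intervals in the spreading setting, and $I=\RR$ in the symmetric one. This functional is absolutely homogeneous, and $\norm f_\YB\le\norm f_\XX$.

The vector $w=\Theta_\lambda(f+g)-\Theta_\lambda f-\Theta_\lambda g$ satisfies $\abs w\le3\lambda\Ind_A$, where $A$ is the set on which one of $\abs f$, $\abs g$, $\abs{f+g}$ exceeds $\lambda$. Since $\lambda\Ind_A\le\abs f+\abs g$, \eqref{eq:flat} gives $Q_1(\Ind_Iw)\le C_1(\norm f_\YB^p+\norm g_\YB^p)$ for some constant $C_1$. Consequently,
\[
P_K(f)=2C_1K^2\norm f_\YB^p+\sup_{\lambda,I}Q_K(\Ind_I\Theta_\lambda f)
\]
satisfies $P_K(f+g)\le(1+1/K)^2(P_K(f)+P_K(g))$. Each $P_K^{1/p}$ is equivalent to $\norm\cdot_\XX$. Taking $K$ large in the Aoki--Rolewicz theorem, we see that $\norm\cdot_\XX$ is a quasi-norm equivalent to a $q$-norm for every $q<p$.

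Let $\XX$ be the completion of $(c_{00}(\NN),\norm\cdot_\XX)$, and let $\XB$ be the unit vector system. It is fundamental and minimal, and it dominates $\YB$. Our definitions are invariant under the increasing bijections of $\RR$, and under all bijections in the symmetric setting. So $\XB$ is spreading or symmetric, respectively. In the spreading setting the interval projections are contractions, so $\XB$ is a Schauder basis.

If $u$ is an atom, $\Ind_I\Theta_\lambda u$ is a sum of at most three atoms of modulus at most $\abs u$. Hence $\norm u_\XX\approx\norm u_\YB$, and $\DB[\XB]$ is equivalent to $\YB$. Estimate \eqref{eq:flat} also holds with $\norm f_\XX^p$ in place of $Q_1(f)$. Thus $\XB$ is superdemocratic with $\varphi[\XB]\approx\varphi[\YB]$, and it inherits bidemocracy from $\YB$.

Let $A$ be greedy for $f\in c_{00}(\NN)$ and set $\lambda=\min_A\abs f$. Then $\norm{\Theta_\lambda f}_\XX\le\norm f_\XX$ and $\abs{S_Af-\Theta_\lambda f}\le\lambda\Ind_A\le\abs f$. So $\norm{S_Af}_\XX\lesssim\norm f_\XX$. A vector of $\XX$ with greedy set $A$ is a limit of finitely supported vectors with greedy set $A$: approximate it, and then slightly enlarge the coefficients on $A$. Hence $\XB$ is quasi-greedy, and therefore total and almost greedy.

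Suppose that $\XB$ is unconditional. By Lemma~\ref{lem:diff}, there is $C>1$ such that $Q_1(f)<C\norm f_\YB^p$ for all $f\ne0$. In a representation witnessing this, $\norm{u_i}_\YB^p\le C\norm f_\YB^p$ and
\[
\Big\lVert\sum_{i>N_0}u_i\Big\rVert_\YB^p\le\frac{C}{\log N_0}\norm f_\YB^p .
\]
For large $N_0$ this is \eqref{eq:dec} with $\ell=1$. Iterating on the remainder shows that $\YB$ is decomposable, a contradiction.
\end{proof}

\section{Spreading systems}\label{sec:spr}\noindent
We begin with the positive result, keeping the notation of Lemma~\ref{lem:diff}.

\begin{lemma}\label{lem:tele}
If $\beta(\DB)<1$ and $\lim_k2^{-k}s(2^k)=0$, then $\XB$ is unconditional.
\end{lemma}

\begin{proof}
Let $a\in c_{00}$. The identity
\[
2\sum_na_nx_{2n}=\sum_na_n(x_{2n-1}+x_{2n})+\sum_na_nd_n
\]
gives $2^p\norm a_\XB^p\le\norm{D_2a}_\XB^p+C\norm a_\DB^p$. By iteration,
\[
\norm a_\XB^p\le2^{-kp}\norm{D_{2^k}a}_\XB^p+C\norm a_\DB^p\sum_{j=0}^{k-1}\big(2^{-j}\ud(2^j)\big)^p .
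\]
The series converges because $\beta(\DB)<1$. The first term is at most $(2^{-k}s(2^k))^p\sum_n\abs{a_n}^p$, which tends to zero. So $\DB$ dominates $\XB$.
\end{proof}

\begin{proof}[Completion of the proof of Theorem~\ref{thm:A}]
The implications (ii)$\Rightarrow$(iii)$\Rightarrow$(iv) always hold, and the locally convex case is Theorem~\ref{thm:ABM}. Assume that $\beta(\DB)<b<1$ and put $\varphi=\varphi[\DB]$. Then $\varphi(m)\lesssim(m/k)^b\varphi(k)$ for $k\le m$.

If (iv) holds, then $s(m)\lesssim m^b$ by Proposition~\ref{prop:ucc}, and Lemma~\ref{lem:tele} gives (i). If (i) holds, then $\XB$ is equivalent to $\DB$, and
\[
\sum_{k\le m}a^*(k)\le\norm a_\DB\sum_{k\le m}\frac1{\varphi(k)}\lesssim\frac m{\varphi(m)}\norm a_\DB .
\]
Hence $\varphi[\XB^*](m)\lesssim m/\varphi(m)$, which is (ii).
\end{proof}

To prove Theorem~\ref{thm:B}, we must show that decomposability forces $\beta<1$. We attach to each atom $u$ a \emph{height} $H_u\colon\RR\to[0,\infty)$. If $u=c\Ind_A$, then $H_u$ is constantly $\abs c$. If $u=\sum_kc_k(e_{s_k}-e_{t_k})$ is a chain, then $H_u=\sum_k\abs{c_k}\Ind_{[s_k,t_k]}$.

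The next lemma says that atoms whose heights are far from $h$ need a large total mass to produce a positive value of size $h$.

\begin{lemma}\label{lem:flux}
Let $M\ge1$, $N\in\NN$ and $\Lambda=e^{2NM}$. Let $f=r+\sum_{i=1}^Nu_i$ be nonnegative, where each $u_i$ is flat or a chain, and put $V=f+2M\abs r+\sum_i\abs{u_i}$. Suppose that $f\ge h>0$ at some point of $I=[\omega,\omega']$, and that none of the numbers $H_{u_i}(\omega)$, $H_{u_i}(\omega')$ lies in $[h/\Lambda,\Lambda h]$. Then
\[
\Sigma:=\sum\{V(s):s\in I,\ V(s)\ge h/\Lambda\}\ge Mh .
\]
\end{lemma}

\begin{proof}
Assume that $\Sigma<Mh$. Then $V<\Lambda h$ on $I$. For $h/\Lambda\le\lambda<h$ set $A_\lambda=\{s\in I:V(s)>\lambda\}$.

Consider the values of $u_i$ on $I$ whose modulus exceeds $\lambda$. They are taken on $A_\lambda$, and their moduli lie in $[h/\Lambda,\Lambda h]$. If $u_i$ is flat, there are none. If $u_i$ is a chain, they cancel in pairs, because $[s_k,t_k]$ contains $\omega$ or $\omega'$ whenever exactly one of $s_k,t_k$ lies in $I$. In both cases $\abs{\sum_{s\in A_\lambda}u_i(s)}\le\lambda\abs{A_\lambda}$. Therefore,
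\[
h\le\sum_{s\in A_\lambda}f(s)\le\frac\Sigma{2M}+N\lambda\abs{A_\lambda}\le\frac h2+N\lambda\abs{A_\lambda}.
\]
This gives $\Sigma\ge\int_{h/\Lambda}^h\abs{A_\lambda}\,d\lambda\ge h\log\Lambda/(2N)=Mh$, a contradiction.
\end{proof}

An atom has only one height at each point. So, if we superpose many more scales than there are atoms, Lemma~\ref{lem:flux} applies at most points of some scale. We now iterate this gain.

\begin{proposition}\label{prop:spr}
If $\YB$ is decomposable in the spreading setting, then $\beta(\YB)<1$.
\end{proposition}

\begin{proof}
Write $\norm\cdot=\norm\cdot_\YB$, and assume that $\beta=\beta(\YB)\ge1$. Set
\[
N=N_0\ell,\quad J=4N,\quad M=2^{\ell-1},\quad\Lambda=e^{2NM},\quad\eta=16^{1/p}/M,
\]
where $\ell$ is so large that $\eta\le1$ and
\begin{equation}\label{eq:eta}
\big(1+\eta^pC_0^p(N+2)J\big)^{1/p}\le2^{1/(2J)}.
\end{equation}
This is possible because $\eta$ decays exponentially in $\ell$. Let $\Gamma\ge\Lambda/\eta$ be a power of two. These constants remain fixed.

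Pick $b\in(\beta,2/p]$ and $C_b$ such that $\ud(m)\le C_bm^b$ for all $m$. Put $\sigma=1/b\in[p/2,1]$. Pick also $\tau\in\NN$ and a finite sequence $a=(a_n)_{n=1}^P$ of positive numbers with $\norm a=1$. Let $T=J\tau$, $h_j=\Gamma^{-3jT}$ and
\[
W_{j,n}^\nu=[\Gamma^{-\nu}h_ja_n,\ \Gamma^\nu h_ja_n],\qquad1\le j\le J,\quad0\le\nu\le T.
\]
For each $n$, the intervals $W_{1,n}^T,\dots,W_{J,n}^T$ are pairwise disjoint.

A \emph{$\nu$-configuration} is a family $(g_j)_{j=1}^J$ in $c_{00}(\RR)$, supported in $\bigcup_{n\le P}(n-1,n)$, such that the nonzero values of $g_j$ on $(n-1,n)$ form a nonempty subset of $W_{j,n}^\nu$. Its \emph{size} is $\max_j\norm{g_j}$, and its \emph{energies} are
\[
E_{j,n}=\sum_{s\in(n-1,n)}\big(g_j(s)/a_n\big)^\sigma .
\]
Letting $g_j$ take the value $h_ja_n$ at $\lceil h_j^{-\sigma}\rceil$ points of each interval $(n-1,n)$, we get a $0$-configuration. Its size is at most $2^bC_b$, and its energies are at least one.

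\smallskip\noindent\emph{Claim.} If $\nu<T$, any $\nu$-configuration of size $B$ can be replaced by a $(\nu+1)$-configuration of size at most $2^{1/(2J)}B$, in such a way that no energy decreases and, for each $n$, some $E_{j,n}$ is at least doubled.
\smallskip

For each $j$ and $n$, divide $(n-1,n)$ into consecutive open \emph{cells}, one for each nonzero value of $g_j$ there, with lengths proportional to the $\sigma$th powers of those values. Move each value to the midpoint of its cell. This changes neither the size nor the energies. Decompose $f=\sum_jg_j$ as in \eqref{eq:dec}, and define $V$ as in Lemma~\ref{lem:flux}. Then
\begin{equation}\label{eq:V}
\norm V^p\le C_0^p(N+2)JB^p .
\end{equation}

Call $\omega\in(n-1,n)$ \emph{$j$-resonant} if $H_{u_i}(\omega)\in W_{j,n}^T$ for some $i$. A point is $j$-resonant for at most $N$ indices $j$. So there is $j(n)$ such that the $j(n)$-resonant points of $(n-1,n)$ have Lebesgue measure at most $N/J=1/4$. Call a cell of $g_{j(n)}$ in $(n-1,n)$ \emph{good} if each of its two halves contains a point that is not $j(n)$-resonant. The other cells have total length at most $1/2$. Hence the good cells carry at least half of $E_{j(n),n}$.

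Take a good cell, and let $h$ be the value of $g_{j(n)}$ at its midpoint. Since $[h/\Lambda,\Lambda h]\subset W_{j(n),n}^T$, Lemma~\ref{lem:flux} applies to a subinterval of the cell. At each point $s$ of the cell with $V(s)\ge h/\Lambda$, replace $g_{j(n)}(s)$ by
\[
\max\big\{g_{j(n)}(s),\ \eta\min\{V(s),\Lambda h\}\big\}.
\]
The nonzero values in the cell now lie in $[h/\Gamma,\Gamma h]$. By the lemma, and since $\Lambda\ge M$, they add up to at least $\eta Mh$. As $\sigma\le1$, their $\sigma$th powers add up to at least $(\eta Mh)^\sigma\ge4h^\sigma$.

Doing this in all good cells, for all $n$, gives a $(\nu+1)$-configuration in which every $E_{j(n),n}$ has at least doubled. The new vectors lie between $g_j$ and $g_j+\eta V$. So \eqref{eq:eta} and \eqref{eq:V} give the bound on the size, and the Claim is proved.

Applying the Claim $T=J\tau$ times, we obtain a $T$-configuration $(g_j)_{j=1}^J$ of size at most $2^{b+\tau/2}C_b$ in which every $n$ has an index $j$ with $E_{j,n}\ge2^\tau$. Put $\kappa=4J^2\log_2\Gamma$ and $K=\kappa\tau$. All the nonzero values on $(n-1,n)$ lie in $(2^{-K}a_n,a_n]$. Hence, for each $n$, there are $j\le J$ and $1\le k\le K$ such that $g_j$ takes values in $(2^{-k}a_n,2^{1-k}a_n]$ at no fewer than
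\[
m_k=\big\lceil2^{\tau+(k-1)\sigma}/K\big\rceil
\]
points of $(n-1,n)$. Partition $\{1,\dots,P\}$ into sets $A_{j,k}$ accordingly. Then $\norm{D_{m_k}(a\Ind_{A_{j,k}})}\le2^k\norm{g_j}$.

Let $m=2^{\tau+K}$, so that $m\ge m_k$. Using $m_k^{-b}\le K^b2^{1-k-\tau b}$ and $b\ge1$, we get
\[
\norm{D_m(a\Ind_{A_{j,k}})}\le C_b\Big(\frac{2m}{m_k}\Big)^b2^k\norm{g_j}\le2^{2b+1}C_b^2K^bm^b2^{-\tau/2}.
\]
Adding over $j$ and $k$ and taking the supremum over $a$ gives
\[
\ud\big(2^{(\kappa+1)\tau}\big)\le2^{2b+1}C_b^2(J\kappa\tau)^{1/p}(\kappa\tau)^b\,2^{(\kappa+1)\tau b-\tau/2}.
\]
Letting $\tau\to\infty$ yields $\beta\le b-1/(2\kappa+2)$. Since $\kappa$ does not depend on $b$, this fails for $b$ close to $\beta$.
\end{proof}

\begin{proof}[Completion of the proof of Theorem~\ref{thm:B}]
By Proposition~\ref{prop:spr}, $\YB$ is not decomposable in the spreading setting. Apply Proposition~\ref{prop:constr}.
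\end{proof}

\section{Symmetric systems}\label{sec:sym}\noindent
Balanced vectors have no single height at a point, so this setting needs a different argument. We pass to dyadic blocks, where decomposability becomes an approximate solvability statement for a difference equation.

\begin{proposition}\label{prop:sym}
If $\YB$ is decomposable in the symmetric setting, then $\alpha(\YB)>1$ or $\beta(\YB)<1$.
\end{proposition}

\begin{proof}
Let $I_j=\NN\cap[2^j,2^{j+1})$. For a finitely supported sequence $z=(z_j)_{j\ge0}$ put
\[
\hat z=\sum_j2^{-j}z_j\Ind_{I_j},\qquad\norm z=\norm{\hat z}_\YB .
\]
The completion $Z$ of these sequences is a $p$-Banach sequence lattice. For $f\in c_{00}(\RR)$ let $\mu(f)=(2^jf^*(2^j))_{j\ge0}$. Since $f^*\le\widehat{\mu(f)}\le D_2f^*$,
\[
\norm f_\YB\le\norm{\mu(f)}\le2^{1/p}\norm f_\YB .
\]
Let $R$ and $L$ be the right and left shifts. We have $2^k\norm{R^kz}=\norm{D_{2^k}\hat z}_\YB$ and $L^kR^k=\Id$. It follows that both shifts are bounded on $Z$ and that
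\begin{equation}\label{eq:shift}
\ud(2^k)\le2^{k+1/p}\norm{R^k},\qquad\ld(2^k)\ge2^{k-1/p}\norm{L^k}^{-1}.
\end{equation}

\smallskip\noindent\emph{Step 1. For each $\ell$ there is $C_\ell$ such that every $z\in c_{00}$ can be written as $z=(\Id-R)c+d+\rho$, with $c,d,\rho\in c_{00}$ and}
\[
\norm c\le C_\ell\norm z,\qquad\abs{\supp d}\le N=N_0\ell,\qquad\norm\rho\le2^{1+1/p-\ell}\norm z .
\]

Decompose $f=\hat z$ as in \eqref{eq:dec}. For $g\in\{r,u_1,\dots,u_N\}$, list $\supp g$ in order of nonincreasing modulus, keeping the two points of each pair together if $g$ is a balanced atom. Let $B_j(g)$ consist of the first $2^{j+1}$ points, or of all of them if there are fewer. Let $G_j(g)$ be the sum of $g$ over $B_j(g)$.

The union $A_j$ of $I_0,\dots,I_j$ and all the sets $B_j(g)$ has at most $(N+2)2^{j+1}$ points. Outside $B_j(g)$ we have $\abs g\le g^*(2^j)$. Outside $I_0\cup\dots\cup I_j$ we have $\abs f\le f^*(2^j)$. So, summing the identity in \eqref{eq:dec} over $A_j$,
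\[
\Big\lvert\sum_{k\le j}z_k-G_j(r)-\sum_iG_j(u_i)\Big\rvert\le2(N+2)v_j,
\]
where $v=\mu(f)+\mu(r)+\sum_i\mu(u_i)$.

The numbers $G_j(r)$ are the partial sums of a sequence $\rho$ with $\abs\rho\le2\mu(r)$. If $u_i$ is balanced, then $G_j(u_i)=0$. If $u_i=\gamma\Ind_A$, then $G_j(u_i)=\gamma\abs A$ when $2^j>\abs A$, and $\abs{G_j(u_i)}\le2\mu(u_i)_j$ otherwise. In this case, consider the sequence whose only term is $\gamma\abs A$, placed at the first $j$ with $2^j>\abs A$. Let $d$ be the sum of these one-term sequences. Then $c_j=\sum_{k\le j}(z_k-d_k-\rho_k)$ satisfies $\abs c\le(2N+6)v$, and Step 1 follows.

\smallskip\noindent\emph{Step 2. There are $j_0$ and $C$ such that every $z\in c_{00}$ supported in $[j_0,\infty)$ can be written as $z=(\Id-R)c+\rho$, with $c\in c_{00}$, $\norm c\le C\norm z$ and $\norm\rho\le\norm z/2$.}

Put $\epsilon=2^{-1-1/p}$. Choose $\ell$ with $(N+1)^{1/p}2^{1+1/p-\ell}\le\epsilon$, and let $C=(N+1)^{1/p}C_\ell$. Suppose that no $j_0$ works for this $C$. Then there are normalized counterexamples $z^0,\dots,z^N$ whose supports are as far apart as we wish. So we may choose disjointly supported sequences $\chi^0,\dots,\chi^N$ with values in $[0,1]$ such that $\chi^i=1$ on $\supp z^i$ and $\abs{\chi^i_{j+1}-\chi^i_j}\le\epsilon/(C\norm R)$ for all $j$.

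Apply Step 1 to $\sum_iz^i$, whose norm is at most $(N+1)^{1/p}$. Some $\chi=\chi^i$ vanishes on $\supp d$, whence
\[
z^i=(\Id-R)(\chi c)+\big(R(\chi c)-\chi Rc\big)+\chi\rho .
\]
Here $\norm{\chi c}\le C$, and each of the last two terms has norm at most $\epsilon$. Their sum has norm at most $1/2$, which contradicts the choice of $z^i$.

\smallskip\noindent\emph{Step 3. Conclusion.}
Given $z\in c_{00}$, set aside its part in $[0,j_0)$, apply Step 2 to the rest, and repeat with the remainder $\rho$. Summing the resulting series in $Z$, we get $z=(\Id-R)c+d$, where $\supp d\subset[0,j_0)$ and $\norm c+\norm d\lesssim\norm z$. Let $\theta=\sum_jd_j$ and
\[
c'_j=\sum_{k\le j}z_k-\theta=c_j-\sum_{k>j}d_k .
\]
Then $c'\in Z$ and $\norm{c'}+\abs\theta\lesssim\norm z$.

If the constant sequences belong to $Z$, we conclude that $\norm{\sum_{k\ge0}R^kz}\lesssim\norm z$. If they do not, the eventually constant sequence $c'$ must be eventually zero. Then $c'_j=-\sum_{k>j}z_k$, and so $\norm{\sum_{k\ge0}L^kz}\lesssim\norm z$.

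Thus, by positivity, the operators $\Phi_k=\sum_{i=0}^kU^i$ are uniformly bounded for some $U\in\{R,L\}$. We finish as in \cite{Boyd}: since $(k+1)\abs{U^kz}\le\Phi_k^2\abs z$, we have $\lim_k\norm{U^k}=0$. By \eqref{eq:shift}, $\beta(\YB)<1$ if $U=R$, and $\alpha(\YB)>1$ if $U=L$.
\end{proof}

\begin{proof}[Completion of the proof of Theorem~\ref{thm:C}]
Part (c) follows from Propositions~\ref{prop:sym} and~\ref{prop:constr}. For (a) and (b), equip the space spanned by $\XB$ with a permutation-invariant $q$-norm, for some $q\le1$.

(a) Let $a\in c_{00}$ have nonincreasing modulus, and put
\[
a^k_n=\sum_{(n-1)2^k<i\le n2^k}a_i,\qquad\gamma_k=\frac{2^k}{\ld(2^k)},\qquad k\ge0 .
\]
Since $\alpha(\YB)>1$, the sequence $(\gamma_k)$ decays geometrically. The sequence $w^k=(2^k\abs{a_{n2^k}})_{n=1}^\infty$ satisfies $D_{2^k}w^k\le2^k\abs a$, whence $\norm{w^k}_\YB\le\gamma_k\norm a_\YB$. We have $\abs{a^k_{2n}}\le w_n^k$ and
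\[
\sum_na^k_nx_n-\sum_na^{k+1}_nx_{2n-1}=\sum_na^k_{2n}d_n .
\]
Therefore $\norm{a^k}_\XB^q\le\norm{a^{k+1}}_\XB^q+C\gamma_k^q\norm a_\YB^q$. For large $k$, the only possibly nonzero term of $a^k$ is $\sum_ia_i$, and
\[
\Big\lvert\sum_ia_i\Big\rvert\le\sum_kw_1^k\le\norm a_\YB\sum_k\gamma_k .
\]
Hence $\norm a_\XB\lesssim\norm a_\YB$. By symmetry this holds for every $a\in c_{00}$, and Lemma~\ref{lem:diff} applies.

(b) By Theorem~\ref{thm:A}, it suffices to prove that totality implies unconditionality. Let $y_k=2^{-k}\sum_{n\le2^k}x_n$. By symmetry,
\[
\norm{y_k-y_{k+1}}=2^{-k-1}\Big\lVert\sum_{n\le2^k}d_n\Big\rVert\lesssim2^{-k}\ud(2^k),
\]
which decays geometrically. So $(y_k)$ converges, and all the coefficients of its limit vanish. If $\XB$ is total, the limit is zero, and Lemma~\ref{lem:tele} applies.
\end{proof}

\section{Democracy functions, semi-greediness and totality}\label{sec:app}\noindent
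Shimogaki \cite{Shi} discovered that the fundamental function of a rearrangement invariant space does not determine its Boyd indices. We need this phenomenon for a general fundamental function, so we include a proof.

\begin{lemma}\label{lem:shi}
Suppose that $\psi$ is positive, nondecreasing and unbounded, and that $\psi(m)/m$ is nonincreasing with limit zero. Then some Banach space has a symmetric unconditional basis $\YB$ with $\varphi[\YB]\approx\psi$, $\alpha(\YB)=0$ and $\beta(\YB)=1$.
\end{lemma}

\begin{proof}
Choose multiples $m_i$ of $i!$ such that
\[
\psi(m_{i+1})\ge2^{i+1}\psi(m_i),\qquad\frac{\psi(m_{i+1})}{m_{i+1}}\le2^{-i-1}\frac{\psi(m_i)}{m_i}.
\]
Define norms on $c_{00}$ by
\[
\norm f_{(m)}=\frac{\psi(m)}m\sum_{n\le m}f^*(n),\qquad\norm f=\sup_m\norm f_{(m)}+\sum_i\norm f_{(m_i)}.
\]
Summing geometric series gives $\psi(\abs A)\le\norm{\Ind_A}\le5\psi(\abs A)$.

Fix $k,n\in\NN$. For $\theta\in\{1/k,1,k\}$ let $v^\theta=\sum_{i=k}^{k+n-1}v_i^\theta$, where the summands are disjointly supported and $v_i^\theta$ takes the value $1/\psi(m_i)$ at $\theta m_i$ points. Then
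\[
\norm{v_i^\theta}_{(m)}=\frac{\psi(m)}{\psi(m_i)}\min\Big\{1,\frac{\theta m_i}m\Big\}.
\]
For each $m$, the sum of these numbers over $i$ is at most $4k$. For $m=m_j$, the number equals $\min\{1,\theta\}$ if $j=i$, and it is at most $k2^{-\max\{i,j\}}$ otherwise. Hence
\[
n\min\{1,\theta\}\le\norm{v^\theta}\le n\min\{1,\theta\}+6k .
\]
Up to rearrangement, $v^k=D_kv^1$ and $v^1=D_kv^{1/k}$. Letting $n\to\infty$ gives $\ld(k)=1$ and $\ud(k)=k$.
\end{proof}

\begin{proof}[Completion of the proof of Theorem~\ref{thm:D}]
By Propositions~\ref{prop:constr}, \ref{prop:spr} and~\ref{prop:sym}, we only need a symmetric unconditional basis $\YB$ with $\varphi[\YB]\approx\psi$ and $\alpha(\YB)\le1\le\beta(\YB)$. For the last assertion of the theorem, it should span a Banach space.

If $\psi(m)/m$ is nonincreasing, use Lemma~\ref{lem:shi} when its limit is zero, and the canonical $\ell_1$-basis otherwise. In general, let $\psi(2m)\le C\psi(m)$ and choose $0<p\le1$ with $C^p<2$. The sequence
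\[
\psi_0(m)=\inf_k\psi(k)^p\max\{1,m/k\}
\]
lies between $\psi^p/2$ and $\psi^p$, and it satisfies the hypotheses of Lemma~\ref{lem:shi}. If $\norm\cdot$ is the resulting norm, the $p$-norm $f\mapsto\norm{\abs f^p}^{1/p}$ has democracy function equivalent to $\psi$ and Boyd indices $0$ and $1/p$.
\end{proof}

The unboundedness of $\psi$ is necessary. Indeed, by Lemma~\ref{lem:bin}, a spreading system with bounded democracy function is equivalent to the canonical $c_0$-basis.

In the last proof, part (a) uses the transfer of coefficients to the greedy set found in \cite{Berna} and \cite[Section 4]{ABM}. Lemma~\ref{lem:diff} makes it available for all symmetric systems. Part (b) is a twisted sum in the sense of \cite{Ribe}, built from the weights in \cite[Example 6.8]{ABM}.

\begin{proof}[Completion of the proof of Theorem~\ref{thm:E}]
(a) Let $A$ be greedy for $f$, let $\abs B=\abs A$, and let $h\in[x_n:n\in B]$. Choose an involution $\pi$ of $\NN$ that exchanges $A\setminus B$ with $B\setminus A$ and fixes all other indices. Let $T_\pi$ be the associated isometry, and write $a_n=x_n^*(f)$. Then
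\[
f-T_\pi f=\sum_{n\in A\setminus B}(a_n-a_{\pi(n)})(x_n-x_{\pi(n)}).
\]
For $n\in A\setminus B$ we have $\abs{a_n-a_{\pi(n)}}\le2\abs{a_n}=2\abs{x_n^*(f-h)}$. So, by symmetry and Lemma~\ref{lem:diff}, $\norm{f-T_\pi f}\lesssim\norm{f-h}$. The vector $T_\pi h$ belongs to $[x_n:n\in A]$, and
\[
\norm{f-T_\pi h}\lesssim\norm{f-T_\pi f}+\norm{T_\pi(f-h)}\lesssim\norm{f-h}.
\]

(b) Put $t_m=\sum_{n\le m}1/n$ and $w_m=\log^{-2}(1+m)$. For $f\in c_{00}$, let $G_m(f)$ be the sum of $f$ over its greedy set of cardinality $m$, with ties broken in favour of smaller indices. Define
\[
\norm f_0=\sup_m\frac1{t_m}\sum_{n\le m}f^*(n),\qquad F(f)=\sum_m\frac{w_m}mG_m(f).
\]
The map $F$ is homogeneous. By Abel summation,
\[
\sum_mw_mf^*(m)\le\norm f_0\sum_m\frac{w_m}m\lesssim\norm f_0 .
\]
Summing over the union of the three greedy sets involved, as in \cite[Lemma 6.1]{ABM}, gives
\[
\abs{G_m(f+g)-G_m(f)-G_m(g)}\le2m\big(f^*(m)+g^*(m)+(f+g)^*(m)\big).
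\]
Consequently,
\begin{equation}\label{eq:ql}
\abs{F(f+g)-F(f)-F(g)}\lesssim\norm f_0+\norm g_0 .
\end{equation}
So $\norm f=\norm f_0+\abs{F(f)}$ is a quasi-norm. Let $\XB$ be the unit vector system of the completion. Permuting $f$ changes $G_m(f)$ by at most $2mf^*(m)$, so $\XB$ is symmetric. If $\abs A=n$, then
\[
\abs{F(\Ind_{\varepsilon,A})}\le\sum_m\frac{w_m}m\min\{m,n\}\lesssim\frac n{t_n}=\norm{\Ind_A}_0 .
\]
Thus $\XB$ dominates a symmetric unconditional basis of a Banach space and has an equivalent democracy function. Hence $\XB$ is bidemocratic, and it is truncation quasi-greedy by Proposition~\ref{prop:ucc}.

Finally, $f_k=\sum_{n\le k}e_n/n$ satisfies $\norm{f_k}_0=1$ and
\[
F(f_k)\ge\sum_{m\le k}\frac{w_mt_m}m\longrightarrow\infty .
\]
The vectors $y_k=f_k/F(f_k)$ therefore satisfy $F(y_k)=1$ and $\norm{y_k}_0\to0$. By \eqref{eq:ql}, they form a Cauchy sequence. Its limit is nonzero and all its coefficients vanish, so $\XB$ is not total.
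\end{proof}

We end with the problem, raised in the introduction of \cite{ABM}, of deciding which of the six conditions in \cite[Theorem 1.1]{ABM} imply one another without local convexity. For spreading systems:
\begin{itemize}
\item unconditional $\Rightarrow$ Schauder $\Rightarrow$ Markushevich;
\item both unconditionality and bidemocracy imply superdemocracy;
\item superdemocracy is equivalent to unconditionality for constant coefficients.
\end{itemize}
For symmetric systems, Schauder bases are in addition unconditional. No other implication between two of these conditions holds in either class. The counterexamples are the canonical $\ell_p$-basis for $p<1$, the summing basis of $c_0$, the symmetric Markushevich basis in \cite{Berna}, which is not unconditional for constant coefficients, and the system in Theorem~\ref{thm:E}(b).

\end{document}
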